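\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,left=2cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Convergence of SPH through shocks]{Convergence of smoothed particle hydrodynamics (SPH)\\ with artificial viscosity through shocks}
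\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smoothed particle hydrodynamics (SPH) converges beyond the formation of shocks. We consider the one-dimensional isentropic Euler equations with pressure $\rho^\gamma$, $1<\gamma\le 3$, and the classical SPH scheme with summation density, an exponential kernel and an artificial viscosity of Monaghan type. The viscosity coefficients stay of order one as the smoothing length $\eps$ tends to zero. For arbitrarily large data with finite mass, energy and second moment, with vacuum allowed, a subsequence of the approximations converges strongly and globally in time to a weak solution satisfying the local energy inequality. The number of particles is polynomial in $1/\eps$; for instance, $N\ge\eps^{-5/3}$ suffices when $\gamma\ge 5/3$. The particles need not be regularly arranged and may cross each other. The proof rests on a coercivity inequality for the many-body SPH pressure force, valid for every configuration of particles, and on a discrete balance law for the weak entropies of gas dynamics.
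\end{abstract}

\keywords{smoothed particle hydrodynamics (SPH), artificial viscosity, isentropic Euler equations, shock waves, entropy solutions, compensated compactness}
\subjclass[2020]{65M12, 65M75, 76M28, 35L65, 35Q31}
\maketitle

\section{Introduction}

\noindent This paper concerns the convergence of smoothed particle hydrodynamics (SPH) to discontinuous solutions of the isentropic Euler equations
\begin{equation}\label{E}
\begin{aligned}
\p_t\rho+\p_x(\rho u)&=0 &&\quad\mbox{in }(0,\infty)\times\R,\\
\p_t(\rho u)+\p_x(\rho u^2+p(\rho))&=0 &&\quad\mbox{in }(0,\infty)\times\R,
\end{aligned}
\tag{E}
\end{equation}
where
\[
p(\rho)=\kappa\rho^\gamma,\qquad 1<\gamma\le3,\qquad \theta:=\frac{\gamma-1}{2}\in(0,1],\qquad \kappa:=\frac{\theta^2}{\gamma}.
\]
The value of $\kappa$ is a normalization and can be changed by rescaling time. SPH goes back to \cite{Lucy,GM}. It replaces the gas by $N$ particles, obtains the density by summing a kernel of width $\eps$ over them, and moves them by Newton's law. Since the work of Monaghan and Gingold \cite{MG}, shocks have been captured by adding an artificial viscosity of size $O(\eps)$. Shock tubes are now among the first tests that an SPH code is expected to pass.\\

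\noindent The convergence theory has not reached this regime. Di Lisio, Grenier and Pulvirenti \cite{DGP} and Evers, Zisis, van der Linden and Duong \cite{EZLD} let $N\to\infty$ at fixed $\eps$ and obtain a regularized equation. The survey \cite{ZELD} lists both the simultaneous limit and the treatment of the SPH viscosity as open problems. The simultaneous limit was established for $\gamma=2$ by Oelschl\"ager \cite{Oel} and by Franz and Wendland \cite{FW}. Recently Gwiazda, Skrzeczkowski and Wo\'znicki \cite{GSW} reached all $\gamma\ge2$, in any dimension and with rates, for a variant of the scheme in which the pressure force is mollified twice. These three works compare the particles with a smooth solution of the Euler equations, so their conclusions end when the first shock appears. For discontinuous solutions, Ben Moussa and Vila \cite{BV} proved convergence of an SPH-type method for scalar conservation laws, with monotone fluxes and particles transported by a given field. To our knowledge, there is no convergence result for SPH applied to gas dynamics with shocks.\\

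\noindent Large solutions of \eqref{E} are constructed by compensated compactness \cite{DiP,LPT,LPS}, which also gives the convergence of the Lax--Friedrichs and Godunov schemes \cite{DCL}. These proofs use invariant regions and a sign for the production of every convex entropy. Neither is available for SPH. We use instead the finite-energy theory of LeFloch and Westdickenberg \cite{LW} and of Chen and Perepelitsa \cite{CP}, and the order of our estimates follows \cite{CP}. The estimates themselves require new arguments, for three reasons. First, the viscosity acts on the same scale as the dispersion created by the kernel, so the scheme is not a small perturbation of the Navier--Stokes equations. Second, nothing diffuses the density, and the particles may cross or form clusters. Third, for $\gamma\neq2$ the pressure force is a many-body interaction, and it has to be controlled uniformly up to the vacuum.\\

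\noindent Section \ref{s:scheme} describes the scheme. Section \ref{s:main} contains the convergence theorem (Theorem \ref{thm:main}), and Section \ref{s:est} the uniform estimates behind it (Theorem \ref{thm:est}). Notation is fixed in Section \ref{s:not}. In Section \ref{s:sol} we define solutions and collect the basic identities. Theorems \ref{thm:est} and \ref{thm:main} are proved in Sections \ref{s:pf1} and \ref{s:pf2}. The appendices treat the initial data and the compactness tools.

\subsection{The scheme}\label{s:scheme}
We use the exponential kernel, that is, the one-dimensional Bessel potential of order two:
\[
W_\eps(x)=\frac1{2\eps}e^{-|x|/\eps},\qquad W_\eps'(0):=0.
\]
The particles have masses $m_i>0$, positions $X_i$ and velocities $V_i$, $i=1,\dots,N$. We write $X_{ij}=X_i-X_j$, $V_{ij}=V_i-V_j$ and
\[
\rho_i=\sum_j m_jW_\eps(X_{ij}),\qquad p_i=p(\rho_i),\qquad c_i=\rho_i^\theta .
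\]
Up to the factor $\theta$, the number $c_i$ is the speed of sound. The classical SPH equations are
\begin{equation}\label{SPH}
\dot X_i=V_i,\qquad
\dot V_i=-\sum_j m_j\left(\frac{p_i+\Pi_{ij}}{\rho_i^2}+\frac{p_j+\Pi_{ji}}{\rho_j^2}\right)W_\eps'(X_{ij}),
\tag{SPH}
\end{equation}
with the viscous pressure
\[
\Pi_{ij}=-\rho_i\,a_{ij}\,V_{ij}\sgn X_{ij},\qquad a_{ij}=\alpha_{ij}c_i+\beta_{ij}|V_{ij}|.
\]
This is Monaghan's signal-velocity viscosity \cite{M97}, with the averaging used in the code \textsc{Phantom} \cite[Section 2.2.7]{Phantom}. The coefficients may be arbitrary measurable functions of time with
\begin{equation}\label{H:visc}
0<\alpha_*\le\alpha_{ij}(t)\le\alpha^*,\qquad 0\le\beta_{ij}(t)\le\beta^*.
\end{equation}
Thus the quadratic term may be absent or act only on approaching particles, and switches with a positive floor, as in \cite{MM}, are allowed. The discrete energy is
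\[
E^\eps(t)=\sum_i m_i\Big(\frac12V_i^2+\frac{\theta}{2\gamma}c_i^2\Big).
\]
The empirical measure and the SPH density and velocity fields are defined by
\[
\mu^\eps_t=\sum_im_i\delta_{X_i(t)},\qquad \rho^\eps(t,x)=\sum_im_iW_\eps(x-X_i),\qquad (\rho^\eps u^\eps)(t,x)=\sum_im_iV_iW_\eps(x-X_i).
\]

\subsection{Convergence through shocks}\label{s:main}
We consider a sequence $\eps\to0$; the number of particles, the masses and the initial data depend on $\eps$. We assume that, for a fixed constant $C_0$,
\begin{equation}\label{H:data}
\sum_im_i=1,\qquad \max_im_i\le C_0\,\eps^{1+1/r_\gamma},\qquad E^\eps(0)+\sum_im_iX_i(0)^2\le C_0,
\end{equation}
where $r_\gamma:=\min\{2,\frac{3\gamma-2}{2}\}$. For equal masses the second condition reads $N\gtrsim\eps^{-3/2}$ if $\gamma\ge2$, and $N\gtrsim\eps^{-5/3}$ if $\gamma=5/3$. The choice $N\gtrsim\eps^{-3}$ works for every $\gamma$. The mechanical energy and its flux are
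\[
\eta^*=\frac12\rho u^2+\frac{p(\rho)}{\gamma-1},\qquad q^*=u\,(\eta^*+p(\rho)).
\]

\begin{thm}\label{thm:main}
Let $1<\gamma\le3$. Let $\rho_0$ be a probability density and let $\eta^*(\rho_0,u_0)\in L^1(\R)$. Consider solutions of \eqref{SPH}, as in Definition \ref{def:sph}, which satisfy \eqref{H:visc}, \eqref{H:data} and
\begin{equation}\label{H:conv}
\sum_im_i\delta_{X_i(0)}\to\rho_0,\qquad \sum_im_iV_i(0)\,\delta_{X_i(0)}\to\rho_0u_0\qquad\mbox{in the sense of distributions}.
\end{equation}
Then there are a subsequence and an entropy solution $(\rho,u)$ of \eqref{E} with initial datum $(\rho_0,u_0)$, as in Definition \ref{def:ent}, such that
\[
(\rho^\eps,\rho^\eps u^\eps)\to(\rho,\rho u)\qquad\mbox{a.e. and in }L^1_{loc}([0,\infty)\times\R),
\]
and $\sup_{t\le T}\mathcal W_1(\mu^\eps_t,\rho(t))\to0$ for every $T>0$, where $\mathcal W_1$ is the $1$-Wasserstein distance. In particular,
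\begin{equation}\label{eq:locen}
\p_t\eta^*(\rho,u)+\p_xq^*(\rho,u)\le0\qquad\mbox{in the sense of distributions on }(0,\infty)\times\R.
\end{equation}
Moreover, $\int_\R\eta^*(\rho,u)(t)\diff x\le\limsup_{\eps\to0}E^\eps(0)$ for a.e. $t>0$.
\end{thm}

\noindent Global solutions of \eqref{SPH} exist by Proposition \ref{prop:exist}. If $\rho_0$ has a finite second moment, then the natural initialization of Lemma \ref{lem:data} satisfies \eqref{H:data}--\eqref{H:conv}, and $\limsup E^\eps(0)\le\int\eta^*(\rho_0,u_0)$. The theorem does not require such a preparation: the initial particles may be clustered or disordered. The notion of solution is that of the vanishing viscosity theory \cite{CP}, here with finite total mass. As in that theory, we obtain convergence along subsequences and no rate.

\begin{rem}\label{rem:peak}
The peak of the kernel at the origin matters. Replace $W_\eps$ by the rescaling of an even $C^1$ kernel supported in $[-1,1]$. Place $\lfloor1/(2\eps)\rfloor$ equal clusters of coinciding particles at rest, equally spaced in $[0,1]$. Then \eqref{H:data} can be satisfied and all forces vanish. The limit is $\rho\equiv\mathbf 1_{[0,1]}$, $u\equiv0$, which does not solve \eqref{E}. By continuous dependence, the same limit is obtained from suitable distinct positions. So Theorem \ref{thm:main} is false, as stated, for such kernels. Peaked kernel gradients have long been used against clustering, see \cite{TC}.
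\end{rem}

\noindent We do not treat smooth kernels with well-prepared data, variable smoothing lengths, or the energy equation. We also need $\alpha_*>0$ for receding particles, for which many codes turn the viscosity off. The number of neighbours $N\eps$ has to grow, in agreement with the numerical study \cite{ZHL}, but we do not claim that the exponent in \eqref{H:data} is optimal.

\subsection{The uniform estimates}\label{s:est}
The energy identity controls velocity differences only. The next result shows that the scheme also dissipates oscillations of the density, at the same order.

\begin{thm}\label{thm:est}
Let $1<\gamma\le3$ and assume \eqref{H:visc} and \eqref{H:data}. There is $\eps_0=\eps_0(\gamma,\alpha_*,\alpha^*,\beta^*)\in(0,1]$ such that, for all $\eps\le\eps_0$ and $T>0$, every solution of \eqref{SPH} satisfies
\begin{align}
\eps\int_0^T\!\!\int_\R(\rho^\eps)^{3\theta-1}|\p_x\rho^\eps|^2\diff x\diff t&\le C,\label{est1}\\
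\int_0^T\!\!\int_\R(\rho^\eps)^{\gamma+1}\diff x\diff t&\le C,\label{est2}\\
\int_0^T\sum_i\frac{m_i|V_i|^3}{1+X_i^2}\diff t&\le C,\label{est3}
\end{align}
where $C$ depends only on $\gamma,\alpha_*,\alpha^*,\beta^*,C_0$ and $T$.
\end{thm}

\noindent Estimate \eqref{est1} plays the role of the Kanel' and Bresch--Desjardins estimates for viscous flows \cite{Kanel,BD}. Those come from an exact identity for an effective velocity, which we do not have. Instead, we differentiate $\sum_im_i\rho_i^\theta$ twice in time. Crossings of particles contribute with a favourable sign, and the pressure contributes the scalar product of two many-body forces with different exponents. The central point is that this product is coercive (Lemma \ref{lem:coer}). Its proof uses the differential equation satisfied by the exponential kernel. That equation has been exploited before for first-order particle approximations of the quadratic porous medium equation \cite{DIS} and for nonlocal traffic models \cite{BS}. The multipliers behind \eqref{est2} and \eqref{est3} are discrete versions of those in \cite{CP} and \cite{LPT}.

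\subsection{Notation}\label{s:not}
The letter $C$ denotes constants independent of $\eps$ and of the particles. We abbreviate $W=W_\eps$, $\varrho=\rho^\eps$ and $v=u^\eps$. For a fixed time, a prime denotes $\p_x$, and integrals without limits are over $\R$. Sums over $i,j$ run over all ordered pairs. We set
\begin{gather*}
W_{ij}=W(X_{ij}),\qquad W'_{ij}=W'(X_{ij}),\qquad s_{ij}=\sgn X_{ij},\qquad \ell_{ij}=|X_{ij}|/\eps,\qquad c_{ij}=c_i-c_j,\\
\nu_i=\frac{m_i}{\rho_i},\qquad \nu=\sum_i\nu_i\delta_{X_i},\qquad n=W\star\nu,\qquad \omega_{ij}=\nu_i\nu_jW_{ij},\qquad \Gamma(x)=\frac1\eps e^{-|x|/(2\eps)},\\
z=\frac{\eps\varrho'}{\varrho},\qquad b=1+3\theta,\qquad w=\varrho^{b/2}.
\end{gather*}
Here $\nu_i$ is the volume of the $i$-th particle. We denote by $I_{ij}$ the interval with endpoints $X_i$ and $X_j$. For a function $f$ of $x$, we write $f_i$ for the mean of its two one-sided limits at $X_i$. For a function $f$ of $(\rho,u)$, we write $f_i=f(\rho_i,V_i)$. Three quantities appear throughout:
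\[
\cD=\frac1\eps\sum_{i,j}\omega_{ij}\rho_ja_{ij}V_{ij}^2,\qquad \cF=\frac1\eps\int\varrho^bz^2\diff x,\qquad \cR=\frac1{\eps^3}\sum_i\nu_i^3w_i^2.
\]
They are the viscous dissipation, the integrand in \eqref{est1}, and a discretization error.

\section{Notions of solutions and the SPH approximation}\label{s:sol}

\begin{Def}\label{def:ent}
A pair of measurable functions $(\rho,u)$ with $\rho\ge0$ is an entropy solution of \eqref{E} with initial datum $(\rho_0,u_0)$ if:
\begin{itemize}
\item $\rho+\eta^*\in L^\infty(0,\infty;L^1(\R))$ and $\rho^{\gamma+1}+\rho|u|^3\in L^1_{loc}([0,\infty)\times\R)$;
\item both equations in \eqref{E} hold in weak form, with initial values $\rho_0$ and $\rho_0u_0$, for all test functions in $C_c^\infty([0,\infty)\times\R)$;
\item the local energy inequality \eqref{eq:locen} holds.
\end{itemize}
\end{Def}

\begin{Def}\label{def:sph}
A solution of \eqref{SPH} is a curve $X\in W^{2,\infty}_{loc}([0,\infty);\R^N)$ such that, for a.e. $t$, the positions $X_i(t)$ are pairwise distinct and \eqref{SPH} holds.
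\end{Def}

\noindent Let $\sigma_{ij}:=\frac{\rho_j}{\rho_i}(p_i+\Pi_{ij})=\kappa\rho_jc_i^2-\rho_ja_{ij}s_{ij}V_{ij}$. Since $W'_{ij}=-s_{ij}W_{ij}/\eps$, for a.e. $t$ and all numbers $\zeta_1,\dots,\zeta_N$ we have
\begin{equation}\label{eq:weak}
\sum_im_i\zeta_i\dot V_i=\frac1\eps\sum_{i,j}\omega_{ij}\sigma_{ij}s_{ij}(\zeta_i-\zeta_j),\qquad
m_i\frac{p_i}{\rho_i^2}\dot\rho_i=-\frac\kappa\eps\sum_j\omega_{ij}\rho_jc_i^2s_{ij}V_{ij}.
\end{equation}
Taking $\zeta_i=V_i$ gives the energy identity
\begin{equation}\label{eq:energy}
E^\eps(t)+\int_0^t\cD\diff\tau=E^\eps(0).
\end{equation}
Under \eqref{H:data} it follows that $\sum_im_iX_i(t)^2\le C(1+t^2)$. By Young's inequality and \eqref{H:visc},
\begin{equation}\label{eq:young}
a_{ij}|V_{ij}|\,y\le\frac C\delta a_{ij}V_{ij}^2+\delta c_iy^2+\delta^2y^3\qquad\mbox{for all }y\ge0,\ \delta>0.
\end{equation}

\begin{prop}\label{prop:exist}
Suppose that $(\alpha_{ij},\beta_{ij})$ takes one constant value when $s_{ij}V_{ij}<0$ and one constant value otherwise. Then \eqref{SPH} has a solution for all initial positions and velocities.
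\end{prop}
\begin{proof}
Given a state at time $t_0$, order the particles lexicographically by $(X_i,V_i,i)$. Freeze the signs $s_{ij}$ according to this order and replace $|X_{ij}|$ by $s_{ij}X_{ij}$. The resulting system is locally Lipschitz, so it has a local solution. We claim that its positions are strictly ordered for small $t-t_0>0$, so that it solves \eqref{SPH}. This is clear for two particles that differ in position or velocity at $t_0$. Suppose that $i>j$ agree in both. Their densities and viscous accelerations then coincide at $t_0$. The pressure acceleration of particle $i$ is $\frac1\eps\sum_km_k(p_i/\rho_i^2+p_k/\rho_k^2)s_{ik}W_{ik}$, and $s_{ik}\ge s_{jk}$ with strict inequality for $k=i$. Hence $\ddot X_{ij}(t_0)>0$, which proves the claim.

By Zorn's lemma there is a maximal solution, on some interval $[0,T')$, among those for which each time is followed by an open interval free of coincidences. Its coincidence times are countable. By \eqref{eq:energy} and $m_i\le2\eps\rho_i\le\sum_jm_j$, its velocities and accelerations are bounded. If $T'$ were finite, the state would have a limit at $T'$ and the solution could be continued.
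\end{proof}

\noindent The next lemma concerns a single configuration with distinct positions.

\begin{lem}\label{lem:basic}
We have $|z|\le1$, $\nu_i\le2\eps$ and $\varrho(y)\le e^{|x-y|/\eps}\varrho(x)$. If $\sum_im_i=1$, then $\varrho\le1/(2\eps)$. For $f\in W^{1,1}(\R)$ and $k=0,1,2$,
\begin{equation}\label{eq:ibp}
\sum_i\nu_if_i\langle z^k\rangle_i=\int fz^k(1-z^2)\diff x+\frac{\eps}{k+1}\int f'z^{k+1}\diff x,
\end{equation}
where $\langle z^0\rangle_i=1$, $\langle z\rangle_i=z_i$ and $\langle z^2\rangle_i=z_i^2+\nu_i^2/(12\eps^2)$. Moreover:
\begin{gather}
\sum_im_i\rho_i^r=\int\varrho^{r+1}(1+rz^2)\diff x\qquad(r>-1),\label{eq:moments}\\
|n-1|\le2\,W\star|z|,\qquad \eps n'=z-W\star z-\eps W'\star z^2,\qquad n\le2,\qquad \Gamma\star\nu\le C,\label{eq:n}\\
\sum_j\omega_{ij}\ell_{ij}^r\le C_r\nu_i,\qquad \sup_x\frac1\eps\sum_{i,j}\omega_{ij}\ell_{ij}^r\mathbf 1_{I_{ij}}(x)\le C_r\qquad(r\ge0),\label{eq:tails}\\
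\sum_j\omega_{ij}\rho_j=m_i,\qquad \sum_j\omega_{ij}c_j\le2\nu_ic_i,\label{eq:jensen}\\
\cN:=\sum_i\nu_iw_i^2z_i^2+\frac{\eps\cR}{12}=\int\varrho^bz^2\Big(1+\big(\theta-\tfrac23\big)z^2\Big)\diff x\in\Big[\frac{\eps\cF}3,\frac{4\eps\cF}3\Big],\label{eq:N}\\
\sum_{i,j}\omega_{ij}(w_i-w_j)^2+\sum_i\nu_iw_i^2\big(z_i^2+(W\star z^2)_i\big)\le C\eps\cF.\label{eq:F}
\end{gather}
\end{lem}
\begin{proof}
The first bounds follow from $\eps|W'|\le W\le1/(2\eps)$ and $\rho_i\ge m_i/(2\eps)$. Since $W-\eps^2W''=\delta_0$, we have $\varrho-\eps^2\varrho''=\sum_im_i\delta_{X_i}$. Dividing by $\varrho$, we obtain the Riccati equation
\begin{equation}\label{eq:riccati}
\nu=1-z^2-\eps z'\qquad\mbox{in the sense of measures}.
\end{equation}
Thus $\eps z'=1-z^2$ between the particles, and $z$ jumps down by $\nu_i/\eps$ at $X_i$. The mean of $y^k$ over the interval of this jump is $\langle z^k\rangle_i$. Testing the derivative of $z^{k+1}$ with $f$ gives \eqref{eq:ibp}. The choices $k=0$, $f=\varrho^{r+1}$ and $k=2$, $f=\varrho^b$ give \eqref{eq:moments} and \eqref{eq:N}.

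Convolving \eqref{eq:riccati} with $W$ gives $n=1-W\star z^2-\eps W'\star z$, and hence the first two claims in \eqref{eq:n}. Equation \eqref{eq:riccati} also shows that $\nu(J)\le|J|+2\eps$ for every interval $J$. Therefore $f\star\nu\le\int f+2\eps\sup f$ whenever $f\ge0$ is even and nonincreasing in $|x|$. This gives the rest of \eqref{eq:n}. It also gives \eqref{eq:tails}, because $\eps\ell_{ij}=|x-X_i|+|x-X_j|$ for $x\in I_{ij}$. The first claim in \eqref{eq:jensen} is the definition of $\rho_i$. The second follows from it by H\"older's inequality, since $\theta\le1$ and $n\le2$.

Finally, $\eps^2\int|w'|^2=\frac{b^2}4\eps\cF$ and $(w_i-w_j)^2\le\eps\ell_{ij}\int_{I_{ij}}|w'|^2$. So \eqref{eq:tails} bounds the first sum in \eqref{eq:F}. The term with $z_i^2$ is bounded by \eqref{eq:N}. For the last term we use
\[
w_i^2z(y)^2\le2w(y)^2z(y)^2+2(w_i-w(y))^2.
\]
The first part contributes at most $4\eps\cF$, since $n\le2$. The second is estimated like the first sum in \eqref{eq:F}, with the Lebesgue measure in place of one copy of $\nu$.
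\end{proof}

\section{Proof of Theorem \ref{thm:est}}\label{s:pf1}

\subsection{A coercivity inequality}
For $k>0$ define
\[
\xi_i^{(k)}=\eps\sum_jm_j\big(\rho_i^{k-1}+\rho_j^{k-1}\big)W'_{ij}.
\]
Then $m_i\xi_i^{(k)}/\eps$ is the derivative of $\frac1k\sum_jm_j\rho_j^k$ with respect to $X_i$. In particular, the pressure acceleration in \eqref{SPH} is $-\kappa\,\xi_i^{(2\theta)}/\eps$.

\begin{lem}\label{lem:coer}
Let $0<\theta\le1$. For all masses and all distinct positions,
\[
\sum_im_i\,\xi_i^{(\theta)}\xi_i^{(2\theta)}\ge\frac\eps6(\cF-\cR),\qquad \sum_im_ic_i\big|\xi_i^{(\theta)}\big|^2\le C\eps\cF,\qquad \big|\xi_i^{(\theta)}\big|\le3c_i.
\]
\end{lem}
\begin{proof}
The last bound follows from \eqref{eq:jensen}. For the other two, we divide positions and masses by $\eps$, which reduces the problem to $\eps=1$.\\

\noindent\underline{Step 1. Reduction to a weighted inequality.} For $k\in\{\theta,2\theta\}$ let
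\[
\Psi=W\star(\varrho^k\nu),\qquad g=\varrho^{-k}\Psi'-z,\qquad h=\varrho^{-k}\Psi-1,\qquad \lambda=1-k.
\]
The jumps of $\varrho^{-k}\Psi'$ and of $z$ at $X_i$ are both equal to $-\nu_i$, so $g$ is continuous. Between the particles, $\Psi''=\Psi$ and $z'=1-z^2$. Hence
\begin{equation}\label{eq:gh}
g'=h+\lambda z^2-kzg,\qquad h'=g+\lambda z-kzh,\qquad \xi_i^{(k)}=\rho_i^k(2z_i+g_i).
\end{equation}
We claim that, for both values of $k$,
\begin{equation}\label{eq:claim}
\|g\|^2:=\sum_i\nu_iw_i^2g_i^2\le\frac32\,\cN.
\end{equation}
This proves the lemma. Indeed, let $g$ and $\tilde g$ correspond to $k=\theta$ and $k=2\theta$. We have $m_i\rho_i^{3\theta}=\nu_iw_i^2$ and
\[
(2z_i+g_i)(2z_i+\tilde g_i)=2z_i^2+\tfrac12(2z_i+g_i+\tilde g_i)^2-\tfrac12(g_i^2+\tilde g_i^2).
\]
So \eqref{eq:N} and \eqref{eq:claim} give
\[
\sum_im_i\xi_i^{(\theta)}\xi_i^{(2\theta)}\ge2\Big(\cN-\frac{\cR}{12}\Big)-\frac32\cN\ge\frac16(\cF-\cR),\qquad \sum_im_ic_i|\xi_i^{(\theta)}|^2\le11\,\cN.
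\]

To prove \eqref{eq:claim}, put $\vartheta=3\theta-2k$, so that $\vartheta=\theta$ for $k=\theta$ and $\vartheta=-\theta$ for $k=2\theta$. For large $|x|$, both $\varrho$ and $\Psi$ are multiples of $e^{-|x|}$. Since $b+2-2k>0$, the function $\varrho^b(g^2+h^2)$ decays exponentially, and no boundary terms appear below. By \eqref{eq:ibp} with $f=\varrho^bg^2$ and by \eqref{eq:gh},
\begin{equation}\label{eq:gnorm}
\|g\|^2=\int\varrho^b\Big[(1+\vartheta z^2)g^2+2zgh+2\lambda z^3g\Big]\diff x.
\end{equation}

\noindent\underline{Step 2. The cases $k=2\theta$ and $k=\theta\le2/3$.} By \eqref{eq:gh},
\[
(\varrho^bgh)'=\varrho^b\big[(1+\vartheta)zgh+g^2+h^2+\lambda z(g+zh)\big].
\]
We subtract twice the integral of this derivative from \eqref{eq:gnorm}. With $y=z^2\in[0,1]$, the bracket in \eqref{eq:gnorm} becomes
\[
-(1-\vartheta y)g^2-2h^2-2h(\lambda y+\vartheta zg)-2\lambda zg(1-y).
\]
Maximizing over $h$, we bound it by
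\[
-Dg^2-2\lambda zg\Big(1-y-\frac{\vartheta y}2\Big)+\frac{\lambda^2y^2}2,\qquad D:=1-\Big(\vartheta+\frac{\vartheta^2}2\Big)y.
\]
If $k=2\theta$, then $D\ge1\ge\lambda^2$. If $k=\theta\le2/3$, then $D\ge1-\theta-\theta^2/2\ge(1-\theta)^2=\lambda^2>0$. In both cases, maximizing over $g$ gives the bound
\[
y\Big[\Big(1-y-\frac{\vartheta y}2\Big)^2+\frac y2\Big].
\]
The expression in square brackets is convex in $y$. It equals $1$ at $y=0$ and $\frac12+\frac{\theta^2}4$ at $y=1$. It therefore lies below the affine function $\frac32\big(1+(\theta-\frac23)y\big)$, whose values at these points are $\frac32$ and $\frac12+\frac{3\theta}2$. By \eqref{eq:N}, this proves \eqref{eq:claim}.\\

\noindent\underline{Step 3. The case $k=\theta>2/3$.} If $\theta=1$, then $\Psi=\varrho$ and $g=0$. Otherwise $0<\lambda<1/3$. By \eqref{eq:gh}, the functions $r_\pm=h\pm g$ satisfy
\[
(\varrho^br_\pm^2)'=\pm\varrho^b\big[\lambda+(1+\theta)(1\pm z)\big]r_\pm^2+2\lambda\varrho^b(1\pm z)\,z\,r_\pm.
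\]
We integrate and use $2\lambda|zr_\pm|\le(1+\theta)r_\pm^2+\lambda^2z^2/(1+\theta)$. This gives $\int\varrho^br_\pm^2\le\frac{\lambda}{1+\theta}\int\varrho^b(1\pm z)z^2$. Adding the two inequalities,
\[
\int\varrho^b(g^2+h^2)\diff x\le\frac15\int\varrho^bz^2\diff x.
\]
The bracket in \eqref{eq:gnorm} is at most $3(g^2+h^2)+\lambda z^2$. Hence $\|g\|^2\le(\frac35+\frac13)\int\varrho^bz^2\le\cN$, where the last inequality uses $\theta>2/3$.
\end{proof}

\subsection{An entropy balance for the particles}
Let $\pi_0$ and $\pi_1$ be the probability densities on $[-1,1]$ proportional to $(1-s^2)^{\frac{1-\theta}{2\theta}}$ and $(1-s^2)^{\frac{1+\theta}{2\theta}}$. They are bounded because $\theta\le1$. They satisfy
\begin{equation}\label{eq:pi}
\pi_1'=-\frac\gamma\theta\,s\,\pi_0,\qquad (s\pi_1)'=\frac\gamma\theta(\pi_1-\pi_0).
\end{equation}
Let $\psi\in C^2(\R)$ have a bounded second derivative, and write $c=\rho^\theta$. The weak entropy pair generated by $\psi$ is \cite{LPT}
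\[
\eta^\psi=\rho S,\qquad S=\int_{-1}^1\psi(u+cs)\pi_0\diff s,\qquad q^\psi=\rho\int_{-1}^1(u+\theta cs)\psi(u+cs)\pi_0\diff s.
\]
The choice $\psi=s^2/2$ gives $(\eta^*,q^*)$. With the derivatives of $\psi$ evaluated at $u+cs$, put
\begin{gather*}
Q=p\int_{-1}^1\psi'\pi_1\diff s,\qquad Z=Q-pS_u,\qquad \Theta=\int_{-1}^1\psi''\pi_1\diff s,\\
A=\int_{-1}^1\psi''s\,\pi_0\diff s,\qquad B=\int_{-1}^1\psi''(\pi_0-\pi_1)\diff s,\qquad \Delta=\sup_{\rho>0,\ u\in\R}\big(|A|+|B|\big).
\end{gather*}
Note that $\Delta\le3\|\psi''\|_\infty$, and that $\Delta=0$ if $\psi$ is quadratic. Integration by parts with \eqref{eq:pi} gives $q^\psi=u\eta^\psi+Q$ and $\rho^2S_\rho=p\,\Theta$. In the variables $(c,u)$ it gives
\begin{equation}\label{eq:forms}
\diff S_u=(\Theta+B)\diff u+A\diff c,\qquad \diff\Theta=\frac{\gamma}{\theta c}(A\diff u+B\diff c),\qquad \diff Z=-p\,(B\diff u+A\diff c).
\end{equation}
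Since $Z=0$ at $c=0$, we have $|Z|\le\Delta\,p\,c$, that is, $|Z_i|\le\kappa\Delta w_i^2$.

\begin{lem}\label{lem:balance}
Let $\varphi\in C^1([0,\infty)\times\R)$ be bounded with bounded derivatives. For a.e. $t$, a solution of \eqref{SPH} satisfies
\begin{equation}\label{eq:balance}
\frac{\diff}{\diff t}\sum_im_iS_i\varphi_i=\sum_im_iS_i\big((\p_t\varphi)_i+V_i\varphi'_i\big)+\int\cQ\,\varphi'\diff x+\langle\Lambda_2-\Lambda_1,\varphi\rangle,
\end{equation}
where
\[
\cQ=\frac1\eps\sum_{i,j}\omega_{ij}K_{ij}\mathbf 1_{I_{ij}},\qquad K_{ij}=\sigma_{ij}(S_u)_j+Z_i+2s_{ij}z_iZ_j.
\]
The measures $\Lambda_1(t)$ and $\Lambda_2(t)$ are supported on the particles, do not depend on $\varphi$, and satisfy
\[
\|\Lambda_1\|_{TV}\le\|\psi''\|_\infty\cD,\qquad \|\Lambda_2\|_{TV}\le C\Delta\,(\cD+\cF),
\]
with $C$ independent of $\psi$. If $\psi$ is convex, then $\Lambda_1\ge0$.
\end{lem}
\begin{proof}
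We use \eqref{eq:weak} with $\zeta_i=\varphi_i(S_u)_i$, and we split
\[
\zeta_i-\zeta_j=\varphi_i\big((S_u)_i-(S_u)_j\big)+s_{ij}(S_u)_j\int_{I_{ij}}\varphi'\diff x.
\]
This produces the first term on the right of \eqref{eq:balance}, the part $\sigma_{ij}(S_u)_j$ of $K_{ij}$, and the remainder
\begin{equation}\label{eq:source}
-\frac1\eps\sum_{i,j}\omega_{ij}\varphi_i\rho_ja_{ij}V_{ij}\big((S_u)_i-(S_u)_j\big)+\sum_{i,j}\nu_i\nu_jW'_{ij}\varphi_iT_{ij},
\end{equation}
where $T_{ij}=\kappa\rho_jc_i^2\big[\Theta_iV_{ij}-(S_u)_i+(S_u)_j\big]$. Any term that is linear in $(\varphi_i)$ and bounded by $C\Delta\|\varphi\|_\infty(\cD+\cF)$ will be assigned to $\Lambda_2$.

Let $d_{ij}=\rho_ja_{ij}V_{ij}^2+(w_i-w_j)^2$. By \eqref{eq:F},
\[
\sum_{i,j}\omega_{ij}d_{ij}\le C\eps(\cD+\cF).
\]
Call a pair $(i,j)$ \emph{balanced} if $1/2\le\rho_i/\rho_j\le2$. Since $w=c^{b/(2\theta)}$ with $b/(2\theta)\ge1$, we have $\max(\rho_ic_i,\rho_jc_j)\,c_{ij}^2\le(w_i-w_j)^2$. Together with \eqref{H:visc} and Young's inequality, this gives
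\begin{equation}\label{eq:d}
\begin{aligned}
\rho_jc_i(V_{ij}^2+c_{ij}^2)+\rho_ja_{ij}|V_{ij}c_{ij}|&\le Cd_{ij}&&\mbox{for all pairs},\\
w_i^2+w_j^2+\rho_jc_i^3&\le Cd_{ij}&&\mbox{for unbalanced pairs}.
\end{aligned}
\end{equation}
Below, line integrals and bars (averages) refer to the segment from $(c_j,V_j)$ to $(c_i,V_i)$.\\

\noindent\underline{Step 1. The viscous term.} We have $(S_u)_i-(S_u)_j=\overline{S_{uu}}\,V_{ij}+\overline A\,c_{ij}$. We define
\[
\Lambda_1=\frac1\eps\sum_{i,j}\omega_{ij}\rho_ja_{ij}V_{ij}^2\,\overline{S_{uu}}\,\delta_{X_i}.
\]
This measure has the stated properties. The part containing $\overline A$ belongs to $\Lambda_2$ by \eqref{eq:d}.\\

\noindent\underline{Step 2. The pressure term is almost a difference.} We claim that
\begin{equation}\label{eq:T}
|T_{ij}-(Z_i-Z_j)|\le C\Delta\,d_{ij}.
\end{equation}
By \eqref{eq:forms},
\[
T_{ij}=\kappa\rho_jc_i^2\int(\Theta_i-\Theta)\diff u-\kappa\rho_jc_i^2\int(B\diff u+A\diff c).
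\]
Parametrize the segment by $\tau\in[0,1]$, so that $c(\tau)\ge\tau c_i$. Then
\[
\int_0^1|\Theta_i-\Theta(\tau)|\diff\tau\le C\Delta\big(|V_{ij}|+|c_{ij}|\big)\int_0^1\frac{\tau\diff\tau}{c(\tau)}\le\frac{C\Delta}{c_i}\big(|V_{ij}|+|c_{ij}|\big).
\]
So the first part of $T_{ij}$ is at most $C\Delta d_{ij}$. For a balanced pair, $|p-\kappa\rho_jc_i^2|\le C\rho_jc_i|c_{ij}|$ along the segment. By \eqref{eq:forms} and \eqref{eq:d}, the second part then differs from $Z_i-Z_j$ by at most $C\Delta d_{ij}$. For an unbalanced pair, the second part is at most $C\Delta\rho_jc_i(c_i^2+V_{ij}^2+c_{ij}^2)$, and $|Z_i|+|Z_j|\le C\Delta(w_i^2+w_j^2)$. Both are at most $C\Delta d_{ij}$ by \eqref{eq:d}. This proves \eqref{eq:T}.\\

\noindent\underline{Step 3. Summation by parts.} By \eqref{eq:T}, we may replace $T_{ij}$ by $Z_i-Z_j$ in \eqref{eq:source}. Since $W'$ is odd,
\begin{equation}\label{eq:sbp}
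\sum_{i,j}\nu_i\nu_jW'_{ij}\varphi_i(Z_i-Z_j)=\frac1\eps\sum_{i,j}\omega_{ij}Z_i\int_{I_{ij}}\varphi'\diff x+2\sum_i\nu_i\varphi_iZ_i\,n'_i.
\end{equation}
The first sum gives the part $Z_i$ of $K_{ij}$. The second contains the zeroth-order error $n'$ of the SPH gradient. This error is linear in $z$, whereas $\cF$ is quadratic, so we need one more cancellation. Let $Y=W\star(\varphi Z\nu)=\sum_j\nu_j\varphi_jZ_jW(\cdot-X_j)$. We use the formula for $n'$ in \eqref{eq:n}, and then \eqref{eq:ibp} with $k=1$ and $f=Y$:
\begin{align*}
\eps\sum_i\nu_i\varphi_iZ_in_i'&=\sum_i\nu_iz_i\varphi_iZ_i-\int Yz\diff x+\eps\int Y'z^2\diff x\\
&=\sum_i\nu_iz_i(\varphi_iZ_i-Y_i)-\int Yz^3\diff x+\frac{3\eps}2\int Y'z^2\diff x.
\end{align*}
The last two integrals are bounded by $C\Delta\|\varphi\|_\infty\sum_j\nu_jw_j^2(W\star z^2)_j$. After division by $\eps$ they belong to $\Lambda_2$, by \eqref{eq:F}. The remaining sum equals
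\[
\sum_i\nu_iz_i\varphi_iZ_i(1-n_i)+\sum_{i,j}\omega_{ij}z_i\varphi_i(Z_i-Z_j)+\sum_{i,j}\omega_{ij}s_{ij}z_iZ_j\int_{I_{ij}}\varphi'\diff x.
\]
The third term gives the last part of $K_{ij}$. For the first term, \eqref{eq:n} gives $|z_i||1-n_i|\le z_i^2+(W\star z^2)_i$. For the second term we have
\[
|z_i||Z_i-Z_j|\le C\Delta\big(w_i^2z_i^2+d_{ij}\big).
\]
For unbalanced pairs this follows from \eqref{eq:d}. For balanced pairs it follows from $|Z_i-Z_j|\le C\Delta\rho_ic_i^2(|V_{ij}|+|c_{ij}|)\le C\Delta w_id_{ij}^{1/2}$. By \eqref{eq:F}, the first two terms, divided by $\eps$, belong to $\Lambda_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}
We prove the three estimates in turn.\\

\noindent\underline{Step 1. Proof of \eqref{est1}.} We first bound $\cR$. Since $\nu_i/\eps\le2$ and $r_\gamma\le2$, assumption \eqref{H:data} gives
\[
\cR=\frac1\eps\sum_im_i\rho_i^{3\theta}\Big(\frac{\nu_i}{\eps}\Big)^2\le\frac4\eps\sum_im_i\rho_i^{3\theta}\Big(\frac{m_i}{\eps\rho_i}\Big)^{r_\gamma}\le C\sum_im_i\rho_i^{3\theta-r_\gamma}.
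\]
As $r_\gamma=\min\{2,3\theta+\frac12\}$, the last exponent lies in $[-\frac12,2\theta]$. By \eqref{eq:moments},
\[
\sum_im_i\rho_i^{-1/2}\le\int\varrho^{1/2}\diff x\le C\Big(\int(1+x^2)\varrho\diff x\Big)^{1/2}.
\]
The bounds on the energy and the second moment therefore give $\cR\le C$ on $[0,T]$.

Let $G=\frac1\theta\sum_im_i\rho_i^\theta$ and $\xi_i=\xi_i^{(\theta)}$. Then $\eps\dot G=\sum_im_i\xi_iV_i$, so $\eps|\dot G|\le CE^\eps\le C$. The function $W+|x|/(2\eps^2)$ is of class $C^2$, with second derivative $W/\eps^2$. Also, $\frac{\diff^2}{\diff t^2}|y|\ge\ddot y\sgn y$ in the sense of distributions for $y\in W^{2,\infty}_{loc}$. Hence
\[
\ddot\rho_i\le\sum_jm_j\big(\eps^{-2}W_{ij}V_{ij}^2+W'_{ij}\dot V_{ij}\big)
\]
as measures in time; the omitted terms come from crossings and are negative. Since $\rho\mapsto\rho^\theta$ is increasing and concave,
\[
\eps\ddot G\le\frac1\eps\sum_{i,j}\omega_{ij}\rho_jc_iV_{ij}^2+\sum_im_i\xi_i\dot V_i
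\le\frac{\cD}{\alpha_*}-\frac\kappa\eps\sum_im_i\xi_i\xi_i^{(2\theta)}+\frac1\eps\sum_{i,j}\omega_{ij}\rho_ja_{ij}|V_{ij}|\big(|\xi_i|+|\xi_j|\big).
\]
We apply \eqref{eq:young} to the last sum, with $\delta\le1$. By \eqref{eq:jensen}, $n\le2$ and Lemma \ref{lem:coer},
\[
\sum_{i,j}\omega_{ij}\rho_j\Big(c_i\xi_i^2+c_i\xi_j^2+|\xi_i|^3+|\xi_j|^3\Big)\le C\sum_im_ic_i\xi_i^2\le C\eps\cF.
\]
Using the first inequality of Lemma \ref{lem:coer}, we obtain
\[
\eps\ddot G\le\frac C\delta\cD-\frac\kappa6(\cF-\cR)+C\delta\cF.
\]
We fix $\delta$ small and integrate in time. By \eqref{eq:energy},
\begin{equation}\label{eq:DF}
\int_0^T(\cD+\cF)\diff t\le C,
\end{equation}
which contains \eqref{est1}.\\

\noindent\underline{Step 2. Proof of \eqref{est2}.} Let $\Phi(t,x)=\int_{-\infty}^x\varrho\in[0,1]$ and $y_{ij}=\frac1\eps\int_{I_{ij}}\varrho\diff x$. We have $\dot\Phi_i=\sum_jm_jW_{ij}V_{ij}$, so \eqref{eq:weak} gives
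\begin{equation}\label{eq:Phi}
\frac{\diff}{\diff t}\sum_im_iV_i\Phi_i=\frac12\sum_{i,j}m_im_jW_{ij}V_{ij}^2+\sum_{i,j}\omega_{ij}\sigma_{ij}y_{ij}
\ge\sum_{i,j}\omega_{ij}\rho_j\big(\kappa c_i^2-a_{ij}|V_{ij}|\big)y_{ij}.
\end{equation}
If $\ell_{ij}\le1$, then $\rho_jc_i^2y_{ij}\ge e^{-2}\ell_{ij}\rho_i^{\gamma+1}$. Let $f(x)=W(x)\frac{|x|}\eps(1-\frac{|x|}\eps)_+$. Its integral is a positive number $c_0$ independent of $\eps$, and $f+\eps|f'|\le CW$. By \eqref{eq:ibp},
\[
f\star\nu\ge c_0-CW\star|z|\ge\frac{c_0}2-CW\star z^2.
\]
Also, $\rho_i^{\gamma+1}\le\eps^{\theta-1}w_i^2$. By \eqref{eq:moments} and \eqref{eq:F}, we conclude that
\[
\sum_{i,j}\omega_{ij}\rho_jc_i^2y_{ij}\ge e^{-2}\sum_i\nu_i\rho_i^{\gamma+1}(f\star\nu)_i\ge\frac{c_0}{2e^2}\int\varrho^{\gamma+1}\diff x-C\eps^\theta\cF.
\]
For the viscous part, Jensen's inequality, \eqref{eq:tails} and \eqref{eq:moments} give
\[
\sum_{i,j}\omega_{ij}\big(\rho_i^r+\rho_j^r+y_{ij}^r\big)\le C_r\int\varrho^r\diff x\qquad(r\ge1).
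\]
We use \eqref{eq:young} with $\delta=\eps$, then Young's inequality, and finally $\varrho\le1/\eps$:
\[
\sum_{i,j}\omega_{ij}\rho_ja_{ij}|V_{ij}|y_{ij}\le C\cD+C\int\big(\eps\varrho^{3+\theta}+\eps^2\varrho^4\big)\diff x\le C\cD+C\eps^\theta\int\varrho^{\gamma+1}\diff x.
\]
For $\eps\le\eps_0$ the last term is absorbed by the pressure part. The quantity differentiated in \eqref{eq:Phi} is bounded by $\sqrt{2C_0}$. So \eqref{est2} follows from \eqref{eq:DF}. By \eqref{eq:moments} and $3\theta\le\gamma$, we also obtain
\begin{equation}\label{eq:c3}
\int_0^T\sum_im_i\big(\rho_i^\gamma+c_i^3\big)\diff t\le C.
\end{equation}

\noindent\underline{Step 3. Proof of \eqref{est3}.} Take the odd function $\psi$ with $\psi'(s)=\sqrt{1+s^2}$. Then $|S|\le C(1+u^2+c^2)$ and, by Jensen's inequality, $|u|\le S_u\le1+|u|+c$. Since $S$ is odd in $u$, we have $uS\ge|u|^3/2$. We apply Lemma \ref{lem:balance} with $\varphi=\arctan x$ and write $\chi=\varphi'=(1+x^2)^{-1}$. By \eqref{eq:energy} and \eqref{eq:DF},
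\[
\int_0^T\Big(\frac12\sum_im_i\chi_i|V_i|^3+\int\cQ\chi\diff x\Big)\diff t\le C.
\]
In $K_{ij}$, the term $\kappa\rho_jc_i^2(S_u)_j$ is nonnegative. By \eqref{eq:tails}, the terms containing $Z$ contribute at most $C\sum_im_ic_i^3$ to $|\int\cQ\chi|$. On $I_{ij}$ we have $\chi\le2(1+\ell_{ij}^2)\chi_j$. Hence the viscous term contributes at most $\sum_{i,j}\omega_{ij}\rho_ja_{ij}|V_{ij}|\tilde y_{ij}$, where
\[
\tilde y_{ij}=2\ell_{ij}(1+\ell_{ij}^2)\chi_j\big(1+|V_j|+c_j\big).
\]
We use \eqref{eq:young} with $\delta\le1$, the inequality $c_i\tilde y_{ij}^2\le c_i^3+\tilde y_{ij}^3$, and \eqref{eq:tails}, \eqref{eq:jensen}. The viscous contribution is then at most
\[
\frac C\delta\eps\cD+C\delta\sum_jm_j\big(1+c_j^3+\chi_j|V_j|^3\big).
\]
Choosing $\delta$ small and using \eqref{eq:c3} proves \eqref{est3}.\hfill$\square$

\section{Proof of Theorem \ref{thm:main}}\label{s:pf2}

\noindent We write $U^\eps=(\varrho,v)$ and fix $T>0$ and a compact set $J\subset\R$. In this section constants may depend on $T$ and $J$, and $o(1)$ denotes functions that tend to zero in $L^1((0,T)\times J)$. By Jensen's inequality, $\varrho|v|^3\le\sum_jm_j|V_j|^3W(\cdot-X_j)$. So Theorem \ref{thm:est} gives
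\begin{equation}\label{eq:H}
\int_0^T\!\!\int_JH(U^\eps)\diff x\diff t\le C,\qquad H(\rho,u):=1+\rho^{\gamma+1}+\rho|u|^3.
\end{equation}

\subsection{Local equilibrium}
Call a function $f\in C((0,\infty)\times\R)$ \emph{admissible} if $|f|\le C\rho(1+u^2+\rho^{2\theta})$, and extend it by zero to $\rho=0$. We have $\rho u^2\le\rho^{1/3}H^{2/3}$. It follows that $f/H\to0$ as $(\rho,u)$ leaves every compact subset of $(0,\infty)\times\R$. Hence, for each $\delta>0$, there is a Lipschitz function $f_\delta$ with
\begin{equation}\label{eq:approx}
\operatorname{supp}f_\delta\mbox{ compact in }(0,\infty)\times\R,\qquad |f-f_\delta|\le\delta H.
\end{equation}

\begin{lem}\label{lem:loceq}
If $f$ is admissible, then
\[
\sum_j\nu_j\Gamma(\cdot-X_j)\,|f_j-f(U^\eps)|=o(1),\qquad (\Gamma\star|z|)\,|f(U^\eps)|=o(1).
\]
\end{lem}
\begin{proof}
Consider the measure $M=\nu_j\Gamma(x-X_j)\diff x\diff t$ on triples $(t,x,j)$ with $t\le T$ and $x\in J$. By \eqref{eq:n}, its marginal in $(t,x)$ has a bounded density. Also, $\int_J\Gamma(x-X_j)\diff x\le C\chi_j$. So $H_j$ and $H(U^\eps)$ are bounded in $L^1(M)$, by \eqref{eq:c3}, \eqref{est3} and \eqref{eq:H}. In view of \eqref{eq:approx}, we may assume that $f$ is Lipschitz and has compact support in $(0,\infty)\times\R$.

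The set where $|x-X_j|>R\eps$ has $M$-measure at most $Ce^{-R/4}$. On its complement, $\rho_j/\varrho(x)\in[e^{-R},e^R]$. There the integrand vanishes unless both densities lie in a compact subset of $(0,\infty)$ that depends only on $f$ and $R$. In that case, with constants depending on $f$ and $R$,
\[
|\rho_j-\varrho(x)|^2\le C|w_j-w(x)|^2\le C\eps\int_{|y-x|\le R\eps}|w'|^2\diff y.
\]
Similarly, since $W(x-X_k)\le e^RW_{jk}$,
\[
|V_j-v(x)|^2\le\frac1{\varrho(x)}\sum_km_kW(x-X_k)V_{jk}^2\le C\sum_km_kW_{jk}a_{jk}V_{jk}^2.
\]
The integrals of both right-hand sides with respect to $M$ are at most $C\eps\int_0^T(\cD+\cF)\diff t$, which tends to zero by \eqref{eq:DF}. Letting $\eps\to0$ and then $R\to\infty$ proves the first claim.

For the second claim, $\Gamma\star|z|\le4$, so the same reduction of $f$ applies. Where $f(U^\eps)\ne0$, we have $\Gamma\star|z|\le Ce^{-R/2}+C_R\,\Gamma\star(w|z|)$. It remains to note that $\int w^2z^2\diff x=\eps\cF$.
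\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The argument has four steps.\\

\noindent\underline{Step 1. Consistency.} Suppose that $\psi'$ and $\psi''$ are bounded. Using the test function $W\star\varphi$ in \eqref{eq:balance}, we obtain
\begin{equation}\label{eq:smoothed}
\p_t\eta_\eps+\p_xq_\eps=W\star(\Lambda_2-\Lambda_1),
\end{equation}
where
\[
\eta_\eps=\sum_j\nu_j\eta^\psi_jW(\cdot-X_j),\qquad q_\eps=\sum_j\nu_j(u\eta^\psi)_jW(\cdot-X_j)+W\star\cQ.
\]
We claim that
\begin{equation}\label{eq:consistent}
\eta_\eps=\eta^\psi(U^\eps)+o(1),\qquad q_\eps=q^\psi(U^\eps)+o(1).
\end{equation}
The functions $\eta^\psi$ and $u\eta^\psi$ are admissible. So are $p$, $Q$ and $Z$, since $|Q|+|Z|\le Cp$. By Lemma \ref{lem:loceq} and \eqref{eq:n},
\[
\eta_\eps=n\,\eta^\psi(U^\eps)+o(1)=\eta^\psi(U^\eps)+o(1).
\]
The first sum in $q_\eps$ is treated in the same way. It remains to show that $W\star\cQ=Q(U^\eps)+o(1)$.

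Write $W\star\cQ=\sum_{i,j}B_{ij}K_{ij}$ with $B_{ij}=\eps^{-1}\omega_{ij}W\star\mathbf 1_{I_{ij}}$. We have $W\star\mathbf 1_{I_{ij}}(x)\le e^{-\operatorname{dist}(x,I_{ij})/\eps}$ and $|x-X_i|+|x-X_j|=\eps\ell_{ij}+2\operatorname{dist}(x,I_{ij})$. Therefore
\begin{equation}\label{eq:Bij}
0\le B_{ij}(x)\le\nu_i\nu_j\Gamma(x-X_i)\Gamma(x-X_j),\qquad \int B_{ij}\diff x=\omega_{ij}\ell_{ij}.
\end{equation}
Let $n_L(x)$ and $n_R(x)$ be the contributions to $n(x)$ of the particles to the left and to the right of $x$. For $x\in I_{ij}$ we have $W_{ij}=2\eps W(x-X_i)W(x-X_j)$. Hence, almost everywhere,
\[
\frac1\eps\sum_{i,j}\omega_{ij}\mathbf 1_{I_{ij}}=4n_Ln_R=n^2-(\eps n')^2.
\]
By \eqref{eq:n}, it follows that $|\sum_{i,j}B_{ij}-1|\le C\,\Gamma\star|z|$. Lemma \ref{lem:loceq} then gives $Q(U^\eps)\sum_{i,j}B_{ij}=Q(U^\eps)+o(1)$.

Next, $\kappa\rho_j|c_i^2-c_j^2|\le|p_i-p_j|$, and $S_u$ is bounded. Therefore
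\[
|K_{ij}-Q(U^\eps)|\le|Q_j-Q(U^\eps)|+|Z_i-Z_j|+C|p_i-p_j|+C|z_i|p_i+C\rho_ja_{ij}|V_{ij}|.
\]
Multiply by $B_{ij}$ and sum. The first three terms give $o(1)$, by \eqref{eq:Bij}, Lemma \ref{lem:loceq} and the triangle inequality through $U^\eps$. By \eqref{eq:tails} and \eqref{eq:F}, the integral in $x$ of the fourth term is at most
\[
C\sum_i\nu_i|z_i|p_i\le C(\eps\cF)^{1/2}\Big(\sum_im_ic_i\Big)^{1/2}.
\]
For the fifth term we use \eqref{eq:young} with $y=\ell_{ij}$ and $\delta=\sqrt\eps$. Its integral in $x$ is at most
\[
C\sum_{i,j}\omega_{ij}\rho_ja_{ij}|V_{ij}|\ell_{ij}\le C\sqrt\eps\,\Big(\cD+1+\sum_im_ic_i^3\Big).
\]
Both bounds tend to zero in $L^1(0,T)$, by \eqref{eq:DF} and \eqref{eq:c3}. This proves \eqref{eq:consistent}.\\

\noindent\underline{Step 2. Compactness.} Let $\psi\in C_c^2(\R)$. Since $\gamma\le3$, we have $|\eta^\psi|+|q^\psi|\le C_\psi\rho$, see \cite[Lemma 2.1]{CP}. By \eqref{est2}, the pair $(\eta^\psi,q^\psi)(U^\eps)$ is bounded in $L^{\gamma+1}_{loc}$, and $\gamma+1>2$. By Lemma \ref{lem:balance} and \eqref{eq:DF}, the right-hand side of \eqref{eq:smoothed} is bounded in $L^1((0,T)\times\R)$. So \eqref{eq:consistent} and Lemma \ref{lem:murat} show that
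\[
\p_t\eta^\psi(U^\eps)+\p_xq^\psi(U^\eps)\quad\mbox{is precompact in }H^{-1}_{loc}((0,\infty)\times\R).
\]
Together with \eqref{eq:H}, this verifies the hypotheses of Theorem \ref{thm:CP}. Along a subsequence, $(\varrho,\varrho v)$ converges a.e. to some $(\rho,\mathsf m)$. By the energy bound and Fatou's lemma, $\mathsf m=0$ a.e. on $\{\rho=0\}$. We set $u=\mathsf m/\rho$ on $\{\rho>0\}$ and $u=0$ elsewhere. Fatou's lemma also gives $H(\rho,u)\in L^1_{loc}([0,\infty)\times\R)$. For the functions in \eqref{eq:approx}, we have $f_\delta(U^\eps)\to f_\delta(\rho,u)$ boundedly and a.e. Hence
\begin{equation}\label{eq:limit}
f(U^\eps)\to f(\rho,u)\quad\mbox{in }L^1_{loc}([0,\infty)\times\R)\quad\mbox{for every admissible }f.
\end{equation}

\noindent\underline{Step 3. The limit is a weak solution.} For $\psi=1$ and $\psi=s$, the pairs $(\eta^\psi,q^\psi)$ are $(\rho,\rho u)$ and $(\rho u,\rho u^2+p)$, and $\Lambda_1=\Lambda_2=0$. We test \eqref{eq:smoothed} with $\varphi\in C_c^\infty([0,\infty)\times\R)$ and use \eqref{eq:consistent}, \eqref{eq:limit} and \eqref{H:conv}. This gives the weak form of \eqref{E} with the initial datum $(\rho_0,u_0)$.

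By Jensen's inequality and \eqref{eq:moments}, $\int\eta^*(U^\eps)\diff x\le E^\eps(t)\le E^\eps(0)$. Fatou's lemma gives the bound on the total energy. The curves $t\mapsto\mu^\eps_t$ are uniformly Lipschitz in $\mathcal W_1$ and have bounded second moments on $[0,T]$. Moreover, $\mathcal W_1(\mu_t^\eps,\rho^\eps(t))\le\eps$. By the Arzel\`a--Ascoli theorem, they converge uniformly on $[0,T]$ to the continuous representative of $t\mapsto\rho(t)$.\\

\noindent\underline{Step 4. The local energy inequality.} We cannot take $\psi=s^2/2$ in Step 1, because the cubic flux is not known to be uniformly integrable. We therefore use entropies whose second derivative varies slowly, for which $\Delta$ is small. Fix a smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$, define $\psi_R$ by
\[
\psi_R''(s)=\zeta\big(R^{-1}\log|s|\big),\qquad \psi_R(0)=\psi_R'(0)=0.
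\]
This function is convex and has bounded first and second derivatives. Moreover, $0\le\psi_R\le s^2/2$, and $\psi_R\to s^2/2$ locally uniformly as $R\to\infty$.

The densities $s\pi_0$ and $\pi_0-\pi_1$ are bounded and have integral zero. So we may subtract the constant $\psi_R''(|u|+c)$ from $\psi_R''$ in the definitions of $A$ and $B$. This gives
\[
|A|+|B|\le\frac CR\int_{-1}^1\log\frac{|u|+c}{|u+cs|}\diff s\le\frac CR.
\]
The last bound is uniform in $(c,u)$. Indeed, the ratio inside the logarithm is at most $3$ if $|u|\ge2c$, and at most $3/|s+u/c|$ otherwise. Thus $\Delta\le C/R$.

Let $0\le\varphi\in C_c^\infty((0,T)\times\R)$. We test \eqref{eq:smoothed} with $\varphi$ and use $\Lambda_1\ge0$, Lemma \ref{lem:balance} and \eqref{eq:DF}. Letting $\eps\to0$ by means of \eqref{eq:consistent} and \eqref{eq:limit}, we obtain
\[
-\int_0^T\!\!\int\big(\eta^{\psi_R}(\rho,u)\,\p_t\varphi+q^{\psi_R}(\rho,u)\,\p_x\varphi\big)\diff x\diff t\le\frac CR\|\varphi\|_\infty,
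\]
with $C$ independent of $R$. Finally, $|\eta^{\psi_R}|+|q^{\psi_R}|\le CH$ uniformly in $R$. Letting $R\to\infty$ and using dominated convergence gives \eqref{eq:locen}.\hfill$\square$

\appendix

\section{Construction of the initial particles}

\begin{lem}\label{lem:data}
Let $\rho_0$ be a probability density with finite second moment, and let $\eta^*(\rho_0,u_0)\in L^1(\R)$. Divide $\R$ into $N$ intervals $J_i$ of $\rho_0$-mass $1/N$, and set
\[
m_i=\frac1N,\qquad X_i(0)=N\int_{J_i}x\rho_0\diff x,\qquad V_i(0)=N\int_{J_i}\rho_0u_0\diff x.
\]
If $N\ge\eps^{-1-1/r_\gamma}$, then \eqref{H:data} and \eqref{H:conv} hold, and $\limsup_{\eps\to0}E^\eps(0)\le\int\eta^*(\rho_0,u_0)\diff x$.
\end{lem}
\begin{proof}
By Jensen's inequality, the second moment and the kinetic energy of the particles do not exceed those of $(\rho_0,u_0)$. For $\varphi\in C_c^\infty(\R)$ we have
\[
\sum_i\int_{J_i}|\varphi-\varphi(X_i)|^2\rho_0\diff x\le N^{-1}\|\varphi'\|_{L^1}^2,
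\]
which gives \eqref{H:conv}. The distribution functions of $\mu^\eps_0$ and $\rho_0$ differ by at most $1/N$. Hence $\varrho-W\star\rho_0$ and $\eps(\varrho-W\star\rho_0)'$ are bounded by $2/(N\eps)$ in $L^\infty$, and by $2$ in $L^1$. Since $N\eps\to\infty$, it follows that $\varrho\to\rho_0$ and $\eps\varrho'\to0$ in $L^\gamma$. Now \eqref{eq:moments} and $\varrho^\gamma z^2\le\varrho^{\gamma-1}|\eps\varrho'|$ give $\sum_im_ic_i^2\to\int\rho_0^\gamma\diff x$. Since $\theta/(2\gamma)=\kappa/(\gamma-1)$, the proof is complete.
\end{proof}

\section{Compensated compactness}

\noindent The following theorem is due to Chen and Perepelitsa \cite{CP}. We quote it in the form given in \cite[Theorem 1.2]{HPWWZ}.

\begin{thm}\label{thm:CP}
Let $\gamma>1$, and let $\rho^\eps\ge0$ and $u^\eps$ be measurable functions on $(0,\infty)\times\R$. Assume that, for every $T>0$ and every compact set $J\subset\R$,
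\[
\sup_\eps\int_0^T\!\!\int_J\Big((\rho^\eps)^{\gamma+1}+(\rho^\eps)^{\gamma+\theta}+\rho^\eps|u^\eps|^3\Big)\diff x\diff t<\infty.
\]
Assume also that, for every $\psi\in C_c^2(\R)$, the sequence $\p_t\eta^\psi(\rho^\eps,u^\eps)+\p_xq^\psi(\rho^\eps,u^\eps)$ is precompact in $H^{-1}_{loc}((0,\infty)\times\R)$. Then a subsequence of $(\rho^\eps,\rho^\eps u^\eps)$ converges almost everywhere.
\end{thm}

\noindent We also use the following variant of Murat's lemma \cite{Murat}.

\begin{lem}\label{lem:murat}
Let $\Omega\subset\R^2$ be open and let $r>2$. Suppose that $F^\eps$ is bounded in $L^r_{loc}(\Omega;\R^2)$ and that $\DIV F^\eps=\DIV f^\eps+\Lambda^\eps$. Assume that each $f^\eps$ belongs to $L^r_{loc}$, that $f^\eps\to0$ in $L^1_{loc}$, and that $\Lambda^\eps$ is bounded in $L^1_{loc}$. Then $\DIV F^\eps$ is precompact in $H^{-1}_{loc}(\Omega)$.
\end{lem}
\begin{proof}
After multiplying by a cut-off function, we may assume that $F^\eps$, $f^\eps$ and $\Lambda^\eps$ are supported in a fixed compact set. Let $\mathsf G(x)=x/(2\pi|x|^2)$, and let $\mathsf Tf=\mathsf G\star\DIV f$ be the projection onto gradients, which is a Calder\'on--Zygmund operator. Then $\mathsf TF^\eps$ is bounded in $L^r$, and $\mathsf TF^\eps=\mathsf Tf^\eps+\mathsf G\star\Lambda^\eps$. The first term tends to zero in measure, by the weak $(1,1)$ inequality. The second is precompact in $L^1_{loc}$, because $\mathsf G\in L^1_{loc}$. By Vitali's theorem, $\mathsf TF^\eps$ is precompact in $L^2_{loc}$. Since $\DIV F^\eps=\DIV\mathsf TF^\eps$, the claim follows.
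\end{proof}

\end{document}
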